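\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Proj}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RealPart}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Maximal simplices in projective planes]{Maximal simplices in the quaternionic and octonionic projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

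\begin{abstract}
Cohn, Kumar, and Minton proved by computer that $\HH\Proj^2$ contains a tight
simplex of $15$ points and $\OO\Proj^2$ one of $27$ points, and that these
simplices move in families of dimension $9$ and $56$. We prove all of this by
hand. One elementary construction gives existence in both planes: the simplex
consists of a fixed point and two orbits of a rotation of order $7$ or $13$.
The exact dimensions come from the ordinary implicit function theorem, whose
hypothesis we check by reducing modulo a prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many points of a projective plane can be equidistant from one another? Over
a real division algebra of dimension $k=1$, $2$, $4$, or $8$, linear algebra
gives the upper bound $3k+3$. Tight simplices of this size are tight
$2$-designs and universally optimal codes \cite{CK}. They are classical over
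$\R$ and $\C$, while over $\HH$ and $\OO$ Hoggar expected that there would be
none \cite[p.~251]{Ho}.

The headline result of Cohn, Kumar, and Minton
\cite[Theorems~4.12 and~5.9]{CKM} is that they do exist: \emph{there are tight
simplices of $15$ points in $\HH\Proj^2$ and of $27$ points in $\OO\Proj^2$,
near which the moduli spaces have dimension $9$ and $56$, respectively.} Their
proof replaces the defining equations by a nonsingular system, justifies the
replacement by perturbation estimates, and then certifies numerical solutions
in hundreds of variables with an effective implicit function theorem.

In this paper we give a short proof that needs neither estimates nor a
computer.
\begin{enumerate}
\item We construct both simplices from a single observation about two orbits
  of a rotation (Propositions~\ref{prp:15} and~\ref{prp:27}). In each plane the
  verification comes down to multiplying two pairs of quaternions or octonions.
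\item We show that the equations are already of the right form once they are
  read as saying that the points form an orthonormal basis
  (Proposition~\ref{prp:smooth}).
\item We deduce the exact local dimensions (Theorems~\ref{thm:15}
  and~\ref{thm:27}). In $\HH\Proj^2$ this takes a small calculation modulo
  $29$, and in $\OO\Proj^2$ a count of the roots of a polynomial modulo $13$.
\end{enumerate}
We do not treat the smaller simplices or the Grassmannian codes of \cite{CKM}.

The closest earlier work is Nasmith's recent construction of a $27$-point
simplex by hand \cite{Na}. He builds an algebra on a basis indexed by $\F_{27}$,
identifies it with the algebra of Hermitian octonionic matrices, and takes an
orbit of $(\Z/3\Z)^3$. He does not address $\HH\Proj^2$ or prove the dimension
statement. Our existence proof works directly with the usual matrices and needs
no such identification. We do use his simplex, which has more symmetry than
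ours, as the point at which to compute the dimension $56$, and we rederive it
for that purpose in \S\ref{subsec:transitive}. We know of no earlier exact
$15$-point example, and of no earlier proof by hand of either dimension.

Several of our ingredients have antecedents. Cyclic orbits together with a fixed
point are used in \cite{CKM} for other simplices, and pairs of cyclic orbits are
used for complex equiangular frames in \cite{IJM}. The description of a cokernel
in Proposition~\ref{prp:smooth} is the idea of Terracini's lemma \cite{Te}, and
the word ``stress'' is borrowed from rigidity theory.

We fix notation in \S\ref{sec:planes} and prove two general criteria in
\S\ref{sec:criteria}. They are applied to $\HH\Proj^2$ in \S\ref{sec:quat} and
to $\OO\Proj^2$ in \S\ref{sec:oct}. For existence alone it suffices to read
\S\ref{sec:planes}, \S\ref{subsec:orbits}, \S\ref{subsec:15}, and
\S\ref{subsec:27}.

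\section{Projective planes and tight simplices} \label{sec:planes}

\subsection{Projective planes over $\HH$ and $\OO$}

We recall some standard facts (see \cite{Ba}). Let $K$ be $\HH$ or $\OO$, and
let $k=\dim_\R K$. The Hermitian $3\times3$ matrices over $K$ form a real vector
space $J$ of dimension $N=3k+3$, with inner product
$\langle X,Y\rangle=\RealPart\Tr XY$. The projective plane
\[
K\Proj^2=\{P\in J : P^2=P,\ \Tr P=1\}
\]
is a manifold of dimension $2k$, in which distance is a decreasing function of
$\langle P,P'\rangle$. Its isometry group $G$ is
$\operatorname{Sp}(3)/\{\pm1\}$ or the compact group $F_4$, of dimension $21$ or
$52$.

For $a\in\R$ and $b,c\in K$, let $\Pi(a,b,c)=xx^\dagger$, where $x$ is the
column vector $(a,b,\bar c)$. This matrix has diagonal $(a^2,|b|^2,|c|^2)$, and
its other entries are $ab$, $ac$, $bc$, and their conjugates. The nonzero
matrices of this form are exactly the positive multiples of points of
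$K\Proj^2$. They make up a cone $\mathcal{C}$, which is a manifold of dimension
$2k+1$.

\begin{definition}
A \emph{tight simplex} of $N$ points is a sequence
$P_1,\dots,P_N\in K\Proj^2$ such that
\[
\langle P_i,P_j\rangle=\alpha:=\frac{N-3}{3(N-1)}=\frac{k}{3k+2}
\qquad\text{for all } i\ne j.
\]
The \emph{moduli space} is the set of these sequences modulo $G$.
\end{definition}

Thus $\alpha$ is $2/7$ or $4/13$. Forgetting the order of the points would only
divide the moduli space by a finite group.

\subsection{Complex coordinates}

Write an octonion as $b=(b_1+b_2j)+(b_3+b_4j)\ell$ with
$(b_1,b_2,b_3,b_4)\in\C^4$; the quaternions are those with $b_3=b_4=0$. In these
coordinates the Cayley--Dickson rule
$(p+q\ell)(r+t\ell)=(pr-\bar tq)+(tp+q\bar r)\ell$ reads
\begin{equation} \label{eq:product}
\begin{aligned}
(bc)_1&=b_1c_1-b_2\bar c_2-b_3\bar c_3-\bar b_4c_4,\\
(bc)_2&=b_1c_2+b_2\bar c_1+\bar b_3c_4-b_4\bar c_3,\\
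(bc)_3&=b_1c_3-\bar b_2c_4+b_3\bar c_1+b_4\bar c_2,\\
(bc)_4&=\bar b_1c_4+b_2c_3-b_3c_2+b_4c_1.
\end{aligned}
\end{equation}
Given $\theta\in\R^4$, rotate the coordinates of $b$ and $c$ through the angles
in the first two rows below. By \eqref{eq:product}, the coordinates of $bc$
rotate through the angles in the third row.
\begin{equation} \label{eq:torus}
\begin{array}{r|cccc}
b&\theta_1-\theta_2&\theta_1+\theta_2&\theta_4-\theta_3&\theta_4+\theta_3\\
c&\theta_2-\theta_3&\theta_2+\theta_3&\theta_4-\theta_1&\theta_4+\theta_1\\
bc&\theta_1-\theta_3&\theta_1+\theta_3&\theta_4-\theta_2&\theta_4+\theta_2
\end{array}
\end{equation}
Rotating the off-diagonal entries of a matrix in this way, and keeping its
diagonal, therefore defines an orthogonal map $u_\theta$ of $J$ that preserves
$K\Proj^2$.

\section{Criteria for existence and dimension} \label{sec:criteria}

\subsection{Two orbits and a fixed point} \label{subsec:orbits}

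Write $N=2p+1$, so that $p$ is $7$ or $13$ and $\alpha=k/(2p)$. Let
$\zeta=e^{2\pi i/p}$, and let $u=u_\theta$ with $\theta\in(2\pi/p)\Z^4$. The
entries $ab$, $ac$, $bc$ of $\Pi=\Pi(a,b,c)$ have $3k/2=p-1$ complex coordinates
in all. The map $u$ multiplies each of them by some $\zeta^w$, and we call
$w\in\Z/p\Z$ its \emph{weight}.

Suppose that for each $w=1,\dots,(p-1)/2$ exactly two coordinates have weight
$\pm w$. Conjugate those of weight $-w$, and call the resulting pair
$v_w\in\C^2$. For a second matrix $\Pi'\in\mathcal{C}$, define $v'_w$ in the
same way.

\begin{proposition} \label{prp:orbits}
Suppose that $\Pi$ and $\Pi'$ have trace $p$, and that
\begin{enumerate}
\item their diagonals $d,d'$ satisfy $d_1=d_1'=k/2$ and $d\cdot d'=kp/2$, and
\item for each $w$, the vectors $v_w$ and $v'_w$ are orthogonal in $\C^2$ and
  have squared length $k+1$.
\end{enumerate}
Then $E=\diag(1,0,0)$ and the points $u^m\Pi/p$ and $u^m\Pi'/p$ for $0\le m<p$
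form a tight simplex.
\end{proposition}

\begin{proof}
The inner products with $E$ equal $d_1/p=\alpha$. Between the two orbits,
\[
\langle\Pi,u^m\Pi'\rangle
=d\cdot d'+2\RealPart\sum_w\zeta^{mw}v_w^\dagger v'_w=kp/2=p^2\alpha.
\]
Within the first orbit,
\[
\langle\Pi,u^m\Pi\rangle=d\cdot d+(k+1)\sum_{w=1}^{p-1}\zeta^{mw}.
\]
This equals $p^2$ when $m=0$. Otherwise the last sum is $-1$ instead of $p-1$,
and the value is $p^2-(k+1)p=p^2\alpha$. The second orbit is handled in the same
way.
\end{proof}

\subsection{Stresses}

A linear functional on $J$ is \emph{conormal} at $P\in\mathcal{C}$ if it
vanishes on the tangent space of $\mathcal{C}$ at $P$. These functionals form a
space of dimension $N-(2k+1)=k+2$, and they vanish at $P$ itself.

\begin{definition}
A \emph{stress} of a tight simplex $P_1,\dots,P_N$ is a symmetric bilinear form
$q$ on $J$ such that $q(P_i,\cdot)$ is conormal at $P_i$ for every $i$.
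\end{definition}

We identify symmetric bilinear forms with quadratic forms. Every quadratic form
that vanishes on $\mathcal{C}$ is then a stress.

\begin{proposition} \label{prp:smooth}
If the stresses of a tight simplex form a space of dimension at most $N$, then
near that simplex the moduli space is a manifold of dimension $Nk/2-\dim G$.
\end{proposition}

\begin{proof}
Because $\alpha<1/3$, the form
$(\langle X,Y\rangle-\alpha\Tr X\Tr Y)/(1-\alpha)$ is an inner product on $J$.
It gives $\lambda P$ length $\lambda$ for $P\in K\Proj^2$ and $\lambda>0$, so
the tight simplices are exactly its orthonormal bases contained in
$\mathcal{C}$. Now $N$ vectors $X_i$ form an orthonormal basis if and only if
$\sum_iX_i\otimes X_i$ is the identity tensor of the inner product. Hence the
tight simplices make up one fiber of the map
\[
\Phi\colon\mathcal{C}^N\to\Sym^2J,\qquad
\Phi(X_1,\dots,X_N)=\sum_iX_i\otimes X_i.
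\]

The quadratic forms $X\mapsto\langle Y,X^2-(\Tr X)X\rangle$ with $Y\in J$ vanish
on $\mathcal{C}$. They form a space of dimension $N$, since the gradient of such
a form at $I$ is $-Y-(\Tr Y)I$, which determines $Y$. Thus $\Phi$ takes values
in their annihilator $V$, which has dimension $N(N-1)/2$.

At a tight simplex, the annihilator of the image of $D\Phi$ is precisely the
space of stresses. The hypothesis therefore says that $D\Phi$ maps onto $V$, and
so the fiber is locally a manifold of dimension
\[
N(2k+1)-N(N-1)/2=Nk/2.
\]
Finally, a point of $K\Proj^2$ is determined by its inner products with a basis
of $J$. An isometry fixing each $P_i$ is thus trivial. The compact group $G$
acts freely on the fiber, and the result follows.
\end{proof}

When counting stresses we allow complex coefficients, which does not change the
dimension.

\section{Simplices in $\HH\Proj^2$} \label{sec:quat}

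\subsection{A $15$-point simplex} \label{subsec:15}

\begin{proposition} \label{prp:15}
Let $\beta=\sqrt{(5+\sqrt5)/2}$, $\gamma=\sqrt{(5-\sqrt5)/2}$, and
$z=(\gamma-i\beta)/\sqrt5$. Then $\theta=(2\pi/7)(2,1,4,0)$ and
\[
\Pi=\Pi\Big(\sqrt2,\ \beta\,\frac{1+j}{\sqrt2},\ \gamma z\,\frac{1+j}{\sqrt2}\Big),
\qquad
\Pi'=\Pi\Big(\sqrt2,\ i\gamma\,\frac{1+j}{\sqrt2},\ i\beta z\,\frac{1+j}{\sqrt2}\Big)
\]
satisfy the hypotheses of Proposition~\ref{prp:orbits}, and so give a tight
simplex of $15$ points.
\end{proposition}

\begin{proof}
We have $\beta^2+\gamma^2=\beta^2\gamma^2=5$ and $|z|=1$. The diagonals
$(2,\beta^2,\gamma^2)$ and $(2,\gamma^2,\beta^2)$ have sum $7$ and dot product
$14$. The weights of $b$, $c$, and $bc$ are $(1,3)$, $(-3,-2)$, and $(-2,-1)$.
By \eqref{eq:product}, $bc$ is $(-i\beta,\gamma)$ for $\Pi$ and
$(-\gamma,i\beta)$ for $\Pi'$. Hence
\begin{align*}
v_1&=(\beta,\gamma),& v_2&=(\gamma\bar z,i\beta),& v_3&=(\beta,\gamma\bar z),\\
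v'_1&=(i\gamma,-i\beta),& v'_2&=(-i\beta\bar z,-\gamma),&
v'_3&=(i\gamma,-i\beta\bar z).
\end{align*}
Each column consists of two orthogonal vectors of squared length $5$.
\end{proof}

\subsection{Local dimension}

\begin{proposition} \label{prp:stress15}
The stresses of this simplex form a space of dimension at most $15$.
\end{proposition}

\begin{proof}
We first describe the conormal functionals. For $y=(b,c)\in\HH^2$, write
$\Pi(y)=\Pi(\sqrt2,b,c)$. Up to scaling, the coordinates of $\Pi(y)$ that are
quadratic in $y$ are
\begin{align*}
Q_1&=b_1\bar b_1+b_2\bar b_2,& Q_3&=b_1c_1-b_2\bar c_2,& Q_5&=b_1c_2+b_2\bar c_1,\\
Q_2&=(c_1\bar c_1+c_2\bar c_2)/3,& Q_4&=\bar b_1\bar c_1-\bar b_2c_2,&
Q_6&=\bar b_1\bar c_2+\bar b_2c_1,
\end{align*}
of weights $(\mu_1,\dots,\mu_6)=(0,0,-2,2,-1,1)$. If $H$ is a linear combination
of the $Q_l$, then $H(y-x)$ is a linear function of $\Pi(y)$ that vanishes to
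second order at $y=x$. This accounts for all $k+2=6$ dimensions of conormal
functionals at $\Pi(x)$.

A stress $q$ thus attaches such a form $H_x$ to each of the $14$ vectors $x$ in
the two orbits, and symmetry of $q$ gives $H_x(x'-x)=H_{x'}(x'-x)$. These forms
determine $q$, because the simplex is a basis and $q(E,E)=0$.

Now decompose the space of stresses under $u$. Write $\Pi=\Pi(y)$ and
$\Pi'=\Pi(y')$. In the eigenspace indexed by $\chi\in\Z/7\Z$ we have
$H_{ux}\circ u=\zeta^\chi H_x$, so a stress is determined by
$H_y=\sum_lh_lQ_l$ and $H_{y'}=\sum_lh'_lQ_l$. With $t=\zeta^m$, expand
\[
A_l(t)=Q_l(u^my-y)\qquad\text{and}\qquad B_l(t)=2Q_l(u^my'-y)
\]
in the powers $t^{-3},\dots,t^3$, using $t^7=1$. Let $\nu_w$ be the coefficient
of $t^w$ in $\sum_lh_lA_l$. The symmetry conditions for the pairs $(y,u^my)$ and
$(y,u^my')$ become
\begin{equation} \label{eq:system}
\nu_w=\nu_{\chi-w}\ \text{ for all $w$},\qquad
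t^{-\chi}\sum_lh_lB_l=\sum_lh'_l\,t^{-\mu_l}B_l.
\end{equation}
Complex conjugation exchanges the eigenspaces for $\chi$ and $-\chi$. As
$3+6\cdot2=15$, it suffices to show that the solutions of \eqref{eq:system} have
dimension at most $3$ for $\chi=0$ and at most $2$ for $\chi=1,2,3$.

Let $s=i\gamma/\beta$, whose minimal polynomial is $s^4+3s^2+1$. Regard
$(b_1,b_2,\bar b_1,\bar b_2)$ and $(c_1,c_2,\bar c_1,\bar c_2)$ as eight
independent coordinates. Multiplying either group by a nonzero constant only
rescales the $Q_l$, so we may take
\begin{align*}
y&=(1,1,1,1;\ s+1,\ s+1,\ s-1,\ s-1),\\
y'&=(s,s,-s,-s;\ -1-s^{-1},\ -1-s^{-1},\ 1-s^{-1},\ 1-s^{-1}).
\end{align*}
Then \eqref{eq:system} has coefficients in $\Z[s,1/3]$. Since
$2^4+3\cdot2^2+1=29$, there is a homomorphism from this ring to $\F_{29}$ with
$s\mapsto2$. A homomorphism cannot increase the rank of a matrix, so we may set
$s=2$ and work modulo $29$. The resulting polynomials are listed in
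Table~\ref{tab:coeffs}. For example, $A_3=3(t-1)(t^{-3}-1)-(t^3-1)(t^2-1)$.

\begin{table}[ht]
\caption{Coefficients of $t^{-3},\dots,t^3$ when $s=2$.} \label{tab:coeffs}
\small
$\setlength{\arraycolsep}{3.5pt}
\begin{array}{c@{\qquad}rrrrrrr@{\qquad}rrrrrrr}
\toprule
l&\multicolumn{7}{c}{A_l}&\multicolumn{7}{c}{B_l}\\
\midrule
1&-1&0&-1&4&-1&0&-1& 4&0&4&-12&-4&0&-4\\
2&-1&-1&0&4&0&-1&-1& 1&1&0&3&0&-1&-1\\
3&-3&2&0&2&-3&1&1& 3&-8&0&4&-12&1&4\\
4&3&3&-1&-2&0&-2&-1& -12&-3&4&-4&0&-8&-1\\
5&0&-3&4&4&-3&0&-2& 0&3&-4&8&-12&0&-5\\
6&-6&0&-1&4&4&-1&0& 15&0&4&8&4&-1&0\\
\bottomrule
\end{array}$
\end{table}

To eliminate $h'$, we look for the functionals $\lambda\colon t^w\mapsto\lambda_w$
that kill all six polynomials $t^{-\mu_l}B_l$. The equations for $l=1,2,6,3$
give, in turn,
\begin{align*}
\lambda_1&=\lambda_{-3}+\lambda_{-1}-3\lambda_0-\lambda_3,&
\lambda_2&=\lambda_{-3}+\lambda_{-2}+3\lambda_0-\lambda_3,\\
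\lambda_{-3}&=4\lambda_{-2}+7\lambda_{-1}+7\lambda_0+16\lambda_3,&
\lambda_{-2}&=9\lambda_{-1}+10\lambda_0+6\lambda_3,
\end{align*}
and the other two reduce to $\lambda_0=0$ and $10\lambda_{-1}+11\lambda_3=0$. Up
to scaling, the only solution is
\[
(\lambda_{-3},\dots,\lambda_3)=(-4,7,-1,0,2,10,-7).
\]
The six polynomials are therefore independent. By \eqref{eq:system}, $h$
determines $h'$, and
\begin{equation} \label{eq:lambda}
\sum_lh_l\,\lambda(t^{-\chi}B_l)=0.
\end{equation}

It remains to find three independent equations on $h_1,\dots,h_6$ when $\chi=0$,
and four when $\chi=1,2,3$. Here they are, with the coefficients of selected
unknowns:
{\small
\[
\begin{array}{c|rrr}
\chi=0&h_3&h_4&h_5\\ \hline
\nu_1-\nu_{-1}&-3&1&-7\\
\nu_2-\nu_{-2}&-1&-5&3\\
\nu_3-\nu_{-3}&4&-4&-2
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
\chi=1&h_1&h_2&h_3&h_4\\ \hline
\nu_0-\nu_1&5&4&5&-2\\
\nu_2-\nu_{-1}&1&-1&1&-1\\
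\nu_3-\nu_{-2}&-1&0&-1&-4\\
\eqref{eq:lambda}&1&3&-9&-14
\end{array}
\]
\[
\begin{array}{c|rrrr}
\chi=2&h_1&h_2&h_3&h_5\\ \hline
\nu_0-\nu_2&4&5&1&4\\
\nu_3-\nu_{-1}&0&-1&1&-6\\
\nu_{-2}-\nu_{-3}&1&0&5&-3\\
\eqref{eq:lambda}&-6&-7&-11&-5
\end{array}
\qquad
\begin{array}{c|rrrr}
\chi=3&h_1&h_2&h_3&h_6\\ \hline
\nu_0-\nu_3&5&5&1&4\\
\nu_1-\nu_2&-1&1&-4&5\\
\nu_{-1}-\nu_{-3}&0&1&3&5\\
\eqref{eq:lambda}&0&1&-1&-1
\end{array}
\]}%
The determinants are $-224$, $420$, $-98$, and $-210$, and none is divisible by
$29$.
\end{proof}

Since $15\cdot2-21=9$, Proposition~\ref{prp:smooth} now gives the quaternionic
theorem.

\begin{theorem} \label{thm:15}
The plane $\HH\Proj^2$ contains a tight simplex of $15$ points near which the
moduli space is a manifold of dimension $9$.
\end{theorem}

\section{Simplices in $\OO\Proj^2$} \label{sec:oct}

\subsection{A $27$-point simplex} \label{subsec:27}

\begin{proposition} \label{prp:27}
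Choose $z\in\C$ with $|z|^2=3$ and $\RealPart z=-2/3$. Let
$\theta=(2\pi/13)(1,2,5,3)$ and
\begin{align*}
\Pi&=\Pi\Big(2,\ \sqrt{\tfrac32}\,(1,0,0,1),\ \tfrac12(3,z,3,z)\Big),\\
\Pi'&=\Pi\Big(2,\ \tfrac12(z,3,3,z),\ \sqrt{\tfrac32}\,(0,1,0,1)\Big).
\end{align*}
For some $\phi\in\R^4$, the matrices $\Pi$ and $u_\phi\Pi'$ satisfy the
hypotheses of Proposition~\ref{prp:orbits}, and so give a tight simplex of $27$
points.
\end{proposition}

\begin{proof}
The diagonals $(4,3,6)$ and $(4,6,3)$ have sum $13$ and dot product $52$. The
weights of $b$, $c$, and $bc$ are $(-1,3,-2,-5)$, $(-3,-6,2,4)$, and
$(-4,6,1,5)$. By \eqref{eq:product}, the entries $bc$ of $\Pi$ and $\Pi'$ are
\[
\sqrt{\tfrac38}\,(3-z,\ z-3,\ 3+\bar z,\ 3+z)
\quad\text{and}\quad
\sqrt{\tfrac38}\,(-3-\bar z,\ 3+z,\ z-3,\ \bar z-3).
\]
Since $|3-z|^2=16$ and $|3+z|^2=8$, the coordinates of $v_w$ and $v'_w$ have the
following squared absolute values:
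\[
\begin{array}{c|cccccc}
w&1&2&3&4&5&6\\ \hline
v_w&(6,3)&(0,9)&(0,9)&(3,6)&(6,3)&(3,6)\\
v'_w&(3,6)&(9,0)&(9,0)&(6,3)&(3,6)&(6,3)
\end{array}
\]
All the squared lengths are $9$, and orthogonality holds for $w=2,3$. For
$w=1,4,5,6$, the two terms of $v_w^\dagger v'_w$ have the same absolute value.
By \eqref{eq:torus}, replacing $\Pi'$ with $u_\phi\Pi'$ changes the angle
between those terms, up to sign, by
\[
\phi_1-2\phi_2+\phi_4,\qquad 2\phi_1-\phi_3+\phi_4,\qquad
\phi_2+\phi_3+2\phi_4,\qquad \phi_1+\phi_2+2\phi_3,
\]
respectively. These linear forms have determinant $-26$, so we can choose $\phi$
to make all four angles equal to $\pi$.
\end{proof}

This completes the existence proof in both planes.

\subsection{A simplex with transitive symmetry} \label{subsec:transitive}

Stresses are easier to count when all the points are equivalent. We therefore
compute the dimension at Nasmith's simplex \cite{Na} rather than at the one just
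constructed. Up to notation, the two statements in this subsection are his.
Coordinates indexed by $\F_3^3$ go back to Griess \cite{Gr}; see \cite{EK} for
their symmetries.

We use two classical facts about the determinant, which is a cubic form on $J$.
First, an element of trace $1$ lies in $\OO\Proj^2$ if and only if the gradient
of $\det$ vanishes there \cite[Chapter~5]{SV}. Second, the splitting
$\OO=\C\oplus\C^3$ identifies $J$ with the pairs $(A,B)$ of complex $3\times3$
matrices with $A$ Hermitian, in such a way that the trace is $\Tr A$, the
squared norm is $\Tr A^2+2\Tr BB^\dagger$, and the determinant is
\begin{equation} \label{eq:tits}
\det A+\det B+\det B^\dagger-\Tr ABB^\dagger.
\end{equation}
This is a real form of Tits's construction \cite[Chapter~II.4]{Mc}, and
\cite[Lemma~A.1]{Na} checks it directly in a few lines.

Let $\omega=e^{2\pi i/3}$ and $\F_{27}=\F_3(g)$, where $g^3=g+1$. Then $g^9=g-1$
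and $g^{13}=1$, and the nonzero elements are $\pm g^j$ with $j\in\F_{13}$. From
now on the index $e$ runs over $\{1,3,9\}$, the cube roots of unity in
$\F_{13}$, and $(c_1,c_3,c_9)=(\omega,1,\bar\omega)$.

\begin{lemma} \label{lem:model}
There are complex linear coordinates $x_a$ on $J$, indexed by $a\in\F_{27}$ and
subject only to $x_{-a}=\bar x_a$, in which the trace is $3x_0$, the squared
norm is $3\sum_a|x_a|^2$, and
\begin{equation} \label{eq:det}
\det=\sum_ax_a^3-3\sum_{j\in\F_{13}}\big(x_0X_jY_j+F_j+\bar F_j\big).
\end{equation}
Here $X_j=x_{g^j}$, $Y_j=x_{-g^j}$, and
$F_j=\omega X_{j+1}X_{j+3}X_{j+9}+\sum_ec_eX_jX_{j+e}Y_{j+3e}$.
\end{lemma}

\begin{proof}
Let $W_v$ for $v\in\F_3^2$ be the unitary $3\times3$ Weyl matrices, which
satisfy $W_vW_{v'}=\omega^{v_1v_2'-v_2v_1'}W_{v+v'}$ and are traceless for
$v\ne0$. Let $x_{(v,0)}$, $x_{(v,1)}$, and $x_{(v,-1)}$ be the coefficients of
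$W_v$ in $A$, $B$, and $B^\dagger$. These coordinates have the stated reality
condition, trace, and norm. Expanding \eqref{eq:tits} by means of
$6\det Z=(\Tr Z)^3-3\Tr Z\Tr Z^2+2\Tr Z^3$ gives
\[
\det=\sum_ax_a^3-3\sum_L\omega^{f_M(L)}\prod_{a\in L}x_a,
\qquad f_M(L)=\det(a,d,Md),
\]
where $L=\{a,a+d,a-d\}$ runs over the affine lines of $\F_3^3$ and
$M=\diag(0,0,1)$.

We may replace $M$ by any other matrix of trace $1$. Indeed, the map
$M_0\colon d\mapsto(0,0,d_1)$ has
\[
f_{M_0}(L)=d_1(a_1d_2-a_2d_1)=\sum_{b\in L}b_1^2b_2,
\]
and its conjugates span the traceless matrices. Adding a traceless matrix to $M$
thus changes $f_M(L)$ by $\sum_{b\in L}h(b)$ for some odd function $h$, and we
can absorb the factor $\omega^{h(b)}$ into $x_b$.

Identify $\F_3^3$ with $\F_{27}$ using the basis $1,g,g^2$, and let $M$ be
multiplication by $-g^2$, which has trace $1$. Then $f_M$ is odd and vanishes on
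lines through $0$. It is also invariant under multiplication by $g$, which has
determinant $1$ and commutes with $M$. Every line missing $0$ is, in a unique
way, $\pm g^j$ times one of
\[
\{g,g^3,g^9\},\qquad\{1,g,-g^3\},\qquad\{1,g^3,-g^9\},\qquad\{1,g^9,-g\}.
\]
These lie in the span of $1$ and $g$, where $f_M=-d_1(a_1d_2-a_2d_1)$. The four
values are $1,1,0,-1$, which gives \eqref{eq:det}.
\end{proof}

By \eqref{eq:det}, the shift $j\mapsto j+1$ preserves $\OO\Proj^2$. So does the
map $x_a\mapsto\psi(a)x_a$ for each additive character $\psi$ of $\F_{27}$,
because the three indices in each monomial sum to zero. Choose $\rho\in\C$ with
\[
13(1-3\omega)\rho^3=1.
\]
Since $|1-3\omega|^2=13$, we have $\rho\bar\rho=1/13$.

\begin{proposition} \label{prp:transitive}
Let $P\in J$ have coordinates $(x_0,X_j,Y_j)=(1,\rho,\bar\rho)/3$ for all $j$.
Its images under the $27$ characters form a tight simplex in $\OO\Proj^2$.
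\end{proposition}

\begin{proof}
On the shift-invariant subspace, write $X_j=\rho\xi$ and $Y_j=\bar\rho\eta$.
There \eqref{eq:det} becomes
\begin{equation} \label{eq:hesse}
x_0^3+\xi^3+\eta^3-3x_0\xi\eta,
\end{equation}
whose gradient vanishes at $(1,1,1)$. The gradient of $\det$ at $P$ is
shift-invariant, so it vanishes too, and $P\in\OO\Proj^2$. For $\psi\ne1$,
\[
\langle P,\psi P\rangle=\frac13\Big(1+\frac1{13}\sum_{a\ne0}\psi(a)\Big)
=\frac4{13}. \qedhere
\]
\end{proof}

\subsection{Local dimension}

Extend the $13$-adic absolute value to an absolute value $\|\cdot\|$ on $\C$, in
such a way that $\omega$ reduces to $9$ in the residue field. Then
$1-3\bar\omega$ is a unit, so $\|1-3\omega\|=\|13\|$. It follows that
$\|\rho\|=\|13\|^{-2/3}$ and $\|\bar\rho\|=\|13\|^{-1/3}$. In particular,
\begin{equation} \label{eq:sizes}
\|13\rho\|<1<\|\bar\rho\|<\|\rho\|.
\end{equation}
The \emph{reduction} of a subspace of $\C^n$ consists of the reductions of its
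vectors with integral entries. By Gaussian elimination, it has the same
dimension as the subspace.

We write a functional $n=\sum_an_ax_a$ as $(n_0,n^+,n^-)$, where
$n^\pm(j)=n_{\pm g^j}$. After reduction, $n^+$ and $n^-$ are functions from
$\F_{13}$ to a field of characteristic $13$, and we regard them as polynomials
in $j$ of degree at most $12$.

\begin{lemma} \label{lem:degree}
Every element of the reduction of the conormal space at $P$ has $\deg n^+\le7$.
If $n^+=0$, then $\deg n^-\le1$ and $n_0=0$.
\end{lemma}

\begin{proof}
The gradient of $\det$ vanishes on $\mathcal{C}$, so the image of the Hessian of
$\det$ at $P$ consists of conormal functionals. We apply the Hessian to two
kinds of vectors.

The Hessian of \eqref{eq:hesse} at $(1,1,1)$ has $\xi-x_0$ in its image. Hence
shift-invariant vectors yield the functional $\sum_jX_j-13\rho x_0$, which
reduces to $(0,1,0)$.

Next take a vector with $x_0=X_j=0$ and integral coordinates $Y_j=r(j)$. By
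\eqref{eq:sizes}, $3P/\rho$ reduces to the point $x_0=0$, $X_j=1$, $Y_j=0$.
Differentiating \eqref{eq:det} there and dividing by $-3$, we obtain
$\big(\sum_jr(j),D^+r,D^-r\big)$, where
\begin{align*}
D^+r(j)&=\sum_ec_e\big(r(j+2e)+r(j+3e)\big),\\
D^-r(j)&=\sum_e\bar c_e\big(r(j+e)+r(j-e)\big).
\end{align*}
Now $c_e$ reduces to $9e$ and $\bar c_e$ to $3e^2$. In the Taylor expansions of
$D^+r$ and $D^-r$, the coefficients of $r^{(m)}/m!$ are therefore
\[
9(2^m+3^m)\sum_ee^{m+1}\qquad\text{and}\qquad 3\big(1+(-1)^m\big)\sum_ee^{m+2}.
\]
The sum $\sum_ee^l$ is nonzero exactly when $3$ divides $l$. As $2^2+3^2\equiv0$
and $2^5+3^5\equiv2$ modulo $13$, the first nonzero coefficients occur at $m=5$
and $m=4$, respectively. Thus $D^+$ lowers degrees by exactly $5$, and $D^-$ by
exactly $4$.

In particular $D^-$ has rank $9$, so the vectors
\[
\Big(\sum_jr(j),\ D^+r+\text{constant},\ D^-r\Big)
\]
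fill the whole $10$-dimensional reduction. They have $\deg n^+\le12-5$. If
$n^+=0$, then $\deg r\le5$, and so $\deg D^-r\le1$ and $\sum_jr(j)=0$.
\end{proof}

\begin{proposition} \label{prp:stress27}
The stresses of the simplex in Proposition~\ref{prp:transitive} form a space of
dimension at most $27$.
\end{proposition}

\begin{proof}
The characters split this space into pieces $S_m$ for $m\in\F_{27}$, where $S_m$
involves only the monomials $x_ax_b$ with $a+b=m$. We show that $\dim S_m\le1$.
The shift and complex conjugation permute the pieces with $m\ne0$ transitively,
so it suffices to treat $m=-1$ and $m=0$.

No coordinate $P_a$ of $P$ is zero, so $q\in S_m$ is determined by the conormal
functional $n=q(P,\cdot)$. Symmetry of $q$ gives
\begin{equation} \label{eq:reflect}
n_aP_a=n_bP_b\qquad\text{whenever } a+b=m.
\end{equation}
For integral $n$, this reduces to $n_a=n_b$ if $P_a=P_b$, and to $n_a=0$ if
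$\|P_a\|>\|P_b\|$.

Suppose $\dim S_{-1}\ge2$. Then some nonzero stress in $S_{-1}$ has $n^+(0)=0$.
Scale it so that $n$ has nonzero reduction, and reduce. Each monomial
$X_0x_ax_b$ of \eqref{eq:det} has $a+b=-1$, so \eqref{eq:sizes} and
\eqref{eq:reflect} give the following relations:
\[
\begin{array}{l@{\qquad}l}
X_0X_eY_{3e},\ X_0X_{-e}Y_{2e}:&n^+(e)=n^+(-e)=0,\\
X_0X_2X_8:&n^+(2)=n^+(8),\\
X_0Y_0x_0:&n^-(0)=0,\\
X_0Y_{-3}Y_{-2}:&n^-(-3)=n^-(-2).
\end{array}
\]
The six elements $\pm e$ are the nonzero squares in $\F_{13}$. Since $n^+$
vanishes on them and at $0$, and has degree at most $7$, it is a multiple of
$j^7-j$. That polynomial equals $-2j$ on nonsquares, so it takes different
values at $2$ and $8$. Hence $n^+=0$. Lemma~\ref{lem:degree} now gives $n_0=0$
and $\deg n^-\le1$, and the last two relations force $n^-=0$. This is a
contradiction.

For $m=0$, equation \eqref{eq:reflect} reduces to $n^+=0$, so $\dim S_0\le2$ by
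Lemma~\ref{lem:degree}. The space $S_0$ is closed under conjugation, and the
shift acts on it fixing the stress $\partial\det/\partial x_0$. A real
representation of $\Z/13\Z$ of dimension at most $2$ with a nonzero fixed vector
is trivial. Every element of $S_0$ is therefore a combination of $x_0^2$ and
$\sum_jX_jY_j$, and it must vanish at $P$. Thus $\dim S_0\le1$.
\end{proof}

Since $27\cdot4-52=56$, Proposition~\ref{prp:smooth} gives the octonionic
theorem.

\begin{theorem} \label{thm:27}
The plane $\OO\Proj^2$ contains a tight simplex of $27$ points near which the
moduli space is a manifold of dimension $56$.
\end{theorem}

\end{document}
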